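\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Gravitational $N\to\Delta$ transition form factors to fourth order in chiral perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the five gravitational form factors of the $p\to\Delta^+$ and $n\to\Delta^0$ transitions to fourth order in the small-scale expansion, one order beyond the existing calculation for the proton. The results are explicit Feynman-parameter integrals, and the photon loops reduce to one elementary function. The new order introduces only one $\pi\pi N\Delta$ coupling and two real subtraction constants per transition. Two form factors, the $t$-dependence of a third, and the imaginary parts of all five at spacelike momentum transfer are independent of these constants. We also obtain three relations among the form factors at $t=0$ which hold to all orders.}

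\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Matrix elements of the energy-momentum tensor (EMT) describe how energy, angular momentum and stress are distributed in a hadron \cite{Kobzarev,Pagels,PS}. The corresponding gravitational form factors are moments of generalized parton distributions \cite{Ji}, and the extension of these distributions to the $N\to\Delta$ transition is under active study \cite{White,KimGPD,KimKim}. Kim \cite{Kim} showed that the $N\to\Delta$ matrix element of the conserved symmetric EMT contains five gravitational transition form factors (GTFFs). Light-cone sum rules were applied to the transition in Ref.~\cite{OA}.

At small momentum transfer the appropriate tool is chiral perturbation theory (ChPT) in curved spacetime \cite{DL,AN,AD,A4}. The total EMT changes isospin only through isospin violation, so the GTFFs start at one loop. Alharazin, Sun, Epelbaum, Gegelia and Mei{\ss}ner \cite{ASEGM} calculated them for $p\to\Delta^+$ to third order in the small-scale expansion \cite{HHK}, added the leading photon loops, and identified the pion mass difference as the dominant effect; see also Ref.~\cite{Sun}. To our knowledge this is the most advanced calculation available. Its results were published as plots. They include some fourth-order terms, namely recoil, baryon mass splittings and photon loops. They do not include the pion loops with second-order vertices or the tree diagrams of the same order, so it has remained open what ChPT predicts beyond leading order.

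Here we give the complete fourth-order result, Eq.~\eqref{main}, for both $p\to\Delta^+$ and $n\to\Delta^0$. The main step is to show that, in a basis without poles at $t=0$, all diagrams in which gravity couples to the baryon line reduce to two constants. The remaining diagrams can be calculated by hand.

Several ingredients are adapted from earlier work. Removing kinematic singularities is standard for electromagnetic amplitudes \cite{BT,JS}. The role of the two-pion cut is known for the elastic gravitational form factors \cite{BJ,Cao}, as is the relation of the two-photon cut to the classical Maxwell stress \cite{DHGK}. Our treatment of the baryon line uses the velocity counting of heavy-quark form factors \cite{IW}.

Section~\ref{sec:L} lists the interactions. Section~\ref{sec:FF} contains the calculation and its results, and section~\ref{sec:C} the conclusions. The appendices supply the pion-baryon amplitude, one vertex diagram and the third-order limit.

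\section{Effective Lagrangian and the energy-momentum tensor}
\label{sec:L}

We adopt the fields and sign conventions of Ref.~\cite{ASEGM}. The leading couplings of the nucleon $\Psi$ and the isospin-$3/2$ Rarita-Schwinger field $\Psi^i_\mu$ are
\begin{align}
\mathcal L_{\rm int}={}&-\frac{g_A}{2F}\,\bar\Psi\gamma^\mu\gamma_5\tau^a\Psi\,\partial_\mu\pi^a
+\frac{g_1}{2F}\,\bar\Psi^{i\nu}\gamma^\mu\gamma_5\tau^a\Psi^i_\nu\,\partial_\mu\pi^a\nonumber\\
&+\Big[\frac gF\,\bar\Psi^{a\mu}\Psi\,\partial_\mu\pi^a
+ie\,d_3\,F_{\mu\nu}\bar\Psi^{3\mu}\gamma^\nu\gamma_5\Psi+{\rm H.c.}\Big],
\label{Lint}
\end{align}
where $g=g_{\pi N\Delta}$ and $d_3=d_3^{(2)}$. Fields of unit charge couple through $\partial_\mu+ieA_\mu$. All propagators carry physical masses, and $M_0$ and $M_+$ denote the neutral and charged pion masses.

We allow for the most general second-order Lagrangian, including curvature couplings of the baryons \cite{AN,AD}. Off-shell parameters only redefine contact interactions \cite{TE,KEM}. Second-order one-pion vertices differ from those in Eq.~\eqref{Lint} by a factor of the pion energy. This factor is a mass difference plus an inverse baryon propagator, so it shifts $g$ to its on-shell value and produces a two-pion contact term \cite{LL}. The second-order $\pi\pi N\Delta$ contact terms \cite{HHK2} have one derivative on each pion. Only their isospin-two combination will contribute.

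There are also the fourth-order operators
\begin{equation}
\mathcal L_{\rm ct}=\bar\Psi^{i\alpha}\gamma^\beta\gamma_5
\left(Z^i_1\,R_{\alpha\mu\beta\nu}\nabla^\mu\nabla^\nu+Z_2^i\,R_{\alpha\beta}\right)\Psi+{\rm H.c.}
\label{Lct}
\end{equation}
At vanishing pion field, each $Z^i$ is a combination of the isovector $\delta^{i3}$, proportional to $m_u-m_d$ or $e^2$, and the isotensor $e^2\delta^{i3}\tau^3$. The proton and neutron couplings are therefore independent.

For a boson whose momentum changes from $k'$ to $k$, the leading EMT vertices are
\begin{align}
\theta_\pi^{\mu\nu}&=k^{\{\mu}k'^{\nu\}}-\eta^{\mu\nu}(k\cdot k'-M^2),\label{thpi}\\
\theta_\gamma^{\mu\nu}&=-\big[(k'^\mu\varepsilon'^\rho-k'^\rho\varepsilon'^\mu)(k^\nu\varepsilon_\rho-k_\rho\varepsilon^\nu)+(\mu\leftrightarrow\nu)\big]+\eta^{\mu\nu}(\dots),\label{thga}
\end{align}
where $a^{\{\mu}b^{\nu\}}=a^\mu b^\nu+a^\nu b^\mu$. The terms proportional to $\eta^{\mu\nu}$ will not be needed.

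\section{Gravitational transition form factors to fourth order}
\label{sec:FF}

Let $\cT^{\mu\nu}=\langle\Delta,p_f|T^{\mu\nu}|N,p_i\rangle$, with external masses $m_i$ and $m_f$, and define
\begin{equation}
q=p_f-p_i,\quad t=q^2,\quad \delta=m_f-m_i,\quad \Sigma=m_f+m_i,\quad v=\frac{p_i+p_f}{\Sigma},
\end{equation}
so that $v\cdot q=\delta$. As in Ref.~\cite{ASEGM}, $q$, $\delta$, $e$ and the pion masses are of order $\epsilon$, while $M_+^2-M_0^2$ and the mass splittings within baryon multiplets are of order $\epsilon^2$. The matrix element is defined at the complex $\Delta$ pole \cite{GS}. The width changes $\delta$ at relative order $\epsilon^2$, which is beyond our accuracy, so we use real masses and the Feynman prescription.

A diagram with $L$ loops and vertices of order $d_V$ has the order
\begin{equation}
D=2L+1+\sum_{\rm baryonic}(d_V-1)+\sum_{\rm bosonic}(d_V-2),
\label{pc}
\end{equation}
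where the sums include the EMT vertex. This formula applies to the \emph{soft} part of a dimensionally regularized integral, obtained by expanding the integrand for loop momenta of order $\epsilon$. At one loop the remaining \emph{regular} part is a real power series in the small quantities \cite{BL}. Renormalization schemes such as that of Ref.~\cite{EOMS} differ in how much of it they subtract.

\subsection{Form factors without kinematic poles}

With the Dirac spinor $u$ and the Rarita-Schwinger spinor $\bar u_\alpha$, we define
\begin{gather}
X(a,b)=(\bar u\cdot a)\,\slashed b\gamma_5u,\qquad
Q^{\mu\nu}=\tfrac12\bar u^{\{\mu}\gamma^{\nu\}}\gamma_5u,\nonumber\\
Q^\mu=Q^{\mu\nu}q_\nu,\qquad \cQ=Q^\mu q_\mu,\qquad
W\cdot a=\tfrac12\left[X(a,q)-X(q,a)\right].
\end{gather}
Then $W\cdot q=0$, and the Dirac equation gives $(\bar u\cdot a)\gamma_5u=X(a,q)/\Sigma$. Using also $\bar u\cdot\gamma=\bar u\cdot p_f=0$, every diagram reduces to
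\begin{align}
\cT^{\mu\nu}={}&c_1\,\cQ\,v^\mu v^\nu+c_2\,Q^{\{\mu}q^{\nu\}}+c_3\,\cQ\,v^{\{\mu}q^{\nu\}}+c_4\,\cQ\,q^\mu q^\nu+c_5\,W^{\{\mu}v^{\nu\}}\nonumber\\
&+c_6\,W^{\{\mu}q^{\nu\}}+c_7\,Q^{\{\mu}v^{\nu\}}+c_8\,Q^{\mu\nu}+c_9\,\cQ\,\eta^{\mu\nu}.
\label{nine}
\end{align}

These nine structures stay independent at $t=0$. To see this, trade $v$ for $p_f$ and go to the $\Delta$ rest frame, where $\vec q\neq0$ at $t=0$. Let $\vec S$ be the spin transition matrices. The five structures without $p_f$ have spatial components spanning
\[
S^{\{i}\sigma^{j\}},\quad S^{\{i}q^{j\}}\,\vec\sigma\!\cdot\!\vec q,\quad
\vec S\!\cdot\!\vec q\;\sigma^{\{i}q^{j\}},\quad
\delta^{ij}\,\vec S\!\cdot\!\vec q\;\vec\sigma\!\cdot\!\vec q,\quad
q^iq^j\,\vec S\!\cdot\!\vec q\;\vec\sigma\!\cdot\!\vec q ,
\]
which are independent, as one sees by taking $\vec q$ along the $z$ axis. The other four have no spatial components and are separated by their $0i$ and $00$ components. Hence all $c_a$ are finite at $t=0$ if the matrix element is.

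Conservation, $q_\mu\cT^{\mu\nu}=0$, is equivalent to
\begin{equation}
c_7=-\delta c_1-tc_3,\quad c_8=-\delta c_7-tc_2,\quad c_9=-c_2-\delta c_3-tc_4,\quad \delta c_5+tc_6=0.
\label{ward}
\end{equation}
We therefore choose the five form factors
\begin{equation}
G_j=c_j\quad(j=1,\dots,4),\qquad G_5=\frac{c_5}{t}=-\frac{c_6}{\delta},
\label{Gdef}
\end{equation}
which are finite and unconstrained at $t=0$.

The GTFFs $F_1,\dots,F_5$ of Refs.~\cite{Kim,ASEGM} are the coefficients of $\eta^{\alpha\{\mu}P^{\nu\}}$, $P^\mu P^\nu q^\alpha$, $q^\mu q^\nu q^\alpha$, $\eta^{\alpha\{\mu}\gamma^{\nu\}}$ and $P^{\{\mu}\gamma^{\nu\}}q^\alpha$ between $\bar u_\alpha$ and $\gamma_5u$, where $P=\Sigma v/2$. Comparison with Eq.~\eqref{nine} gives
\begin{gather}
F_1=-\delta\,G_1+t\,(G_5-G_3),\qquad F_2=\frac{4G_1}{\Sigma},\qquad F_3=\Sigma\,G_4,\nonumber\\
F_4=\frac12\left(\delta^2G_1-t\,G_2+\delta\,t\,G_3\right),\qquad
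F_5=-\frac{\delta\,G_1+t\,(G_3+G_5)}{\Sigma}.
\label{FG}
\end{gather}
In particular,
\begin{equation}
F_1(0)=-\frac{\delta\,\Sigma}{4}F_2(0),\qquad
F_4(0)=\frac{\delta^2\Sigma}{8}F_2(0),\qquad
F_5(0)=-\frac{\delta}{4}F_2(0).
\label{exact}
\end{equation}
These relations use no expansion. They require only that the matrix element be conserved and finite at $t=0$. For a real graviton, whose polarization is transverse and traceless, only $G_1(0)$ contributes.

\subsection{Diagrams with the gravitational source on the baryon line}
\label{sec:I}

Counting the powers of $q$ in Eq.~\eqref{nine}, a fourth-order calculation requires
\begin{equation}
G_1,\,G_2\ \text{ through }\epsilon^2,\qquad G_3,\,G_5\ \text{ through }\epsilon,\qquad G_4\ \text{ through }\epsilon^0 .
\label{need}
\end{equation}
We assign a diagram to class I if its EMT vertex contains baryon fields, and to class II otherwise. We claim that class I satisfies
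\begin{equation}
c_a(0)=O(\epsilon^2),\qquad c_a(t)-c_a(0)=O(\epsilon^4),\qquad a=1,\dots,9.
\label{lemma}
\end{equation}

To show this, write $p_i=m_iv_i$ and $p_f=m_fv_f$, and route the external momenta along the baryon line. Factors of $q$ at the EMT vertex are not counted as small here, because we are bounding the coefficients $c_a$. That vertex still has $d_V\geq0$, so Eq.~\eqref{pc} gives $D\geq2L$. The soft part is thus a sum of tensors built from $v_i$ and $v_f$, with coefficients of order $\epsilon^{2L}$ or higher. Rewriting these tensors in the form \eqref{nine} involves only the large masses. Hence $c_a=O(\epsilon^{2L})$, which proves the claim for $L\geq2$.

At one loop the coefficients depend on $t$ only through
\begin{equation}
w=v_i\cdot v_f=1+\frac{\delta^2-t}{2m_im_f}.
\end{equation}
The dependence is polynomial unless the EMT is inserted on the baryon $B$ inside the loop. In that case the denominators combine into
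\begin{equation}
\lambda_1^2+\lambda_2^2+2w\lambda_1\lambda_2+2\lambda_1(m_B-m_i)+2\lambda_2(m_B-m_f)+M^2-i0,\qquad \lambda_{1,2}\geq0,
\end{equation}
where $m_B-m_i$ equals $0$ or $\delta$ once the isospin splittings are expanded out. For $w$ near 1 the derivative with respect to $\lambda_1$ is positive inside the integration region, and on its edges $w$ drops out. There is therefore no Landau singularity near $w=1$, and the coefficients can be expanded in $w-1=O(\epsilon^2)$. This proves the claim for the soft parts.

Tree diagrams and regular parts are power series in $t$ and the small masses. They contain no factor $1/\delta$, because angular momentum conservation prevents an $N$--$\Delta$ two-point subgraph from connecting to the spin-$3/2$ pole. Summed over charge states they vanish in the isospin limit, so they carry a factor of order $\epsilon^2$. They too obey Eq.~\eqref{lemma}, and the same argument covers the regular parts of class II.

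Now compare Eqs.~\eqref{need} and \eqref{lemma}. These contributions are negligible in $G_3$ and $G_4$. They are also negligible in $G_5$, because the total $c_5$ vanishes at $t=0$ and therefore
\begin{equation}
G_5=\frac{c_5(t)-c_5(0)}{t}
\label{G5sub}
\end{equation}
can be evaluated diagram by diagram. \emph{Through fourth order, class I and all regular parts only add constants of order $\epsilon^2$ to $G_1$ and $G_2$.}

Linearizing the two operators in Eq.~\eqref{Lct} gives, at leading order,
\[
\cQ\, v^\mu v^\nu-\delta\,Q^{\{\mu}v^{\nu\}}+\delta^2Q^{\mu\nu}
\qquad\text{and}\qquad
Q^{\{\mu}q^{\nu\}}-t\,Q^{\mu\nu}-\cQ\,\eta^{\mu\nu}.
\]
These are the tensors multiplying $G_1$ and $G_2$. The real parts of the two constants, which we call $\kappa_1$ and $\kappa_2$, are thus free parameters of the theory. Their imaginary parts are fixed by the $\pi N$ cut and are calculated in appendix~\ref{app:B}.

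\subsection{One-loop contributions of the strong interaction}

Class II diagrams have $D\geq2L+1$. Through fourth order they consist of one loop, the vertex \eqref{thpi} or \eqref{thga}, and at most one second-order baryon vertex. The pion loops sum to
\begin{equation}
\cT_\pi^{\mu\nu}=-\frac i2\sum_{a=1}^3\int\frac{d^4k}{(2\pi)^4}\,
\frac{\theta_\pi^{\mu\nu}\,\cM^{aa}(k,k')}{(k^2-M_a^2)(k'^2-M_a^2)},\qquad k'=k-q,
\label{loop}
\end{equation}
where $\cM^{aa}$ is the off-shell tree amplitude for $\pi^a(k)N\to\pi^a(k')\Delta$. Appendix~\ref{app:A} shows that, for a neutral pion on a proton and up to terms of order $\epsilon^3$,
\begin{align}
\cM^{33}=\frac{g}{\sqrt6F^2}\bigg\{&\bigg[g_A\frac{2m_i\,\cN_N}{s-m_p^2}+\frac{g_1}{3}\frac{2m_f\,\cN_\Delta}{s-m_{\Delta^+}^2}+(k\leftrightarrow-k')\bigg]\nonumber\\
&+h\,k_\mu Q^{\mu\nu}k'_\nu+h_0\,\cQ\bigg\}.
\label{amp}
\end{align}
Here $s=(p_i+k)^2$ and
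\begin{gather}
\cN=n_1X(k',k)+n_2X(k,k')+n_3X(k',k'),\qquad h_0=-\frac1\Sigma\Big(g_A+\frac79\,g_1\Big),\nonumber\\
(n_1,n_2,n_3)_N=(1,0,0),\qquad
(n_1,n_2,n_3)_\Delta=\Big(-\frac23+\frac{\delta}{3m_f},\ 1,\ -\frac{2\delta}{3m_f}\Big).
\label{nums}
\end{gather}
Equation~\eqref{amp} defines the isospin-two $\pi\pi N\Delta$ coupling $h$. Couplings of this type also enter $\pi N\to\pi\pi N$ \cite{Siemens}. The pole terms for the other charge states have the same form, with the weights $w_B$ of table~\ref{tab} in place of $g_A$ and $g_1/3$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
$B$ for $p\to\Delta^+$ & $p$ & $n$ & $\Delta^+$ & $\Delta^{++}$ & $\Delta^0$\\
$B$ for $n\to\Delta^0$ & $n$ & $p$ & $\Delta^0$ & $\Delta^-$ & $\Delta^+$\\ \hline
pion mass $M$ & $M_0$ & $M_+$ & $M_0$ & $M_+$ & $M_+$\\
$w_B$ & $g_A$ & $-g_A$ & $g_1/3$ & $-g_1$ & $2g_1/3$
\end{tabular}
\caption{Intermediate baryons and their weights. The neutron amplitude has an additional overall minus sign.}
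\label{tab}
\end{table}

The crossed pole terms contribute as much as the direct ones and cancel the factor $1/2$ in Eq.~\eqref{loop}. We assign the Feynman parameters
\[
a=\tfrac12(1-y)-z,\qquad b=\tfrac12(1-y)+z,\qquad y
\]
to the lines $k$, $k'$ and $B$, and shift $k=\ell+bq-yp_i$. The denominator becomes $(\ell^2-\Lambda)^3$, with
\begin{equation}
\Lambda=(1-y)M^2+y\left(m_B^2-a\,m_i^2-b\,m_f^2\right)-ab\,t-i0 .
\label{Lam}
\end{equation}
Apart from its $\eta^{\mu\nu}$ term, the EMT vertex is
\begin{equation}
\theta_\pi^{\mu\nu}=2K^\mu K^\nu-\tfrac12q^\mu q^\nu,\qquad K=\ell+zq-\lambda v,\qquad \lambda=\tfrac12y\Sigma .
\label{K}
\end{equation}
The spinor equations allow the replacement $p_i\to-q$ in the first argument of $X$, and $p_i\to-m_iq/\Sigma$ in the second. With $\zeta=b+y$, $\xi=b+y\,m_i/\Sigma$ and $n_0=n_1+n_2+n_3$, this gives
\begin{align}
\cN&=n_0\,\ell_\mu Q^{\mu\nu}\ell_\nu+\rho_+\,Q\cdot\ell+\rho_-\,W\cdot\ell+\rho\,\cQ,\nonumber\\
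\rho&=n_1(\zeta-1)\xi+n_2\,\zeta(\xi-1)+n_3(\zeta-1)(\xi-1),\qquad
\rho_\pm=\frac{\partial\rho}{\partial\zeta}\pm\frac{\partial\rho}{\partial\xi}.
\label{rho}
\end{align}
After minimal subtraction the loop integrals are
\begin{equation}
-i\int\frac{d^4\ell}{(2\pi)^4}\frac{2\,\{1,\ \ell^\mu\ell^\nu\}}{(\ell^2-\Lambda)^3}
=-\frac1{16\pi^2}\Big\{\frac1\Lambda,\ \frac{\eta^{\mu\nu}}2\ln\Lambda\Big\}.
\label{ints}
\end{equation}
Since $Q^\mu{}_\mu=0$, the first term of $\cN$ feeds only $c_8$ and $c_9$. Define
\begin{equation}
\cC=\frac{g}{16\sqrt6\,\pi^2F^2},\qquad
\langle f\rangle=2\hat m\int_0^1dy\int_{-(1-y)/2}^{(1-y)/2}dz\,f,
\end{equation}
with $\hat m=m_i$ for nucleon loops and $\hat m=m_f$ for $\Delta$ loops. Multiplying out Eqs.~\eqref{K} and \eqref{rho}, we find that the triangle with baryon $B$ adds $\cC\,w_BT^B_j$ to $G_j$, where
\begin{gather}
T^B_1=-2\Big\langle\frac{\lambda^2\rho}{\Lambda}\Big\rangle,\qquad
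T^B_2=-\big\langle z\,\rho_+\ln\Lambda\big\rangle,\qquad
T^B_3=2\Big\langle\frac{z\lambda\rho}{\Lambda}\Big\rangle,\nonumber\\
T^B_4=\frac12\Big\langle\frac{(1-4z^2)\rho}{\Lambda}\Big\rangle,\qquad
T^B_5=\frac1t\Big\langle\lambda\,\rho_-\ln\frac{\Lambda}{\Lambda|_{t=0}}\Big\rangle .
\label{tri}
\end{gather}
The last expression uses Eq.~\eqref{G5sub}. The divergence and the scale of the logarithm in $T_2^B$ cancel, because the weights in each multiplet add up to zero.

Conservation provides a check. In units of $\cC w_B$, the same diagram has $c_5=\langle\lambda\rho_-\ln\Lambda\rangle$, $c_6=-\langle z\rho_-\ln\Lambda\rangle$, $c_7=\langle\lambda\rho_+\ln\Lambda\rangle$ and $c_8=-n_0\langle H\rangle$, with $H=\Lambda\ln\Lambda-\Lambda$. Using $\partial_z\Lambda=2(zt-\lambda\delta)$, $\partial_z\rho=\rho_+$, $\partial_z\rho_+=2n_0$ and $\partial_z\rho_-=0$, we obtain
\begin{gather}
\delta c_5+tc_6=-\tfrac12\langle\partial_z(\rho_-H)\rangle,\qquad
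c_7+\delta c_1+tc_3=\langle\partial_z(\lambda\rho\ln\Lambda)\rangle,\nonumber\\
c_8+\delta c_7+tc_2=-\tfrac12\langle\partial_z(\rho_+H)\rangle .
\label{check}
\end{gather}
These are boundary terms at $ab=0$, where $\Lambda$ does not depend on $t$. The triangle thus violates these three conditions of Eq.~\eqref{ward} only by constants, in agreement with section~\ref{sec:I}.

For the contact terms in Eq.~\eqref{amp} we set $k=\ell+xq$, $\bar x=1-x$, $z=x-\frac12$ and $\Lambda_0=M^2-x\bar x\,t-i0$. Then $K=\ell+zq$ and
\[
k_\mu Q^{\mu\nu}k'_\nu=\ell_\mu Q^{\mu\nu}\ell_\nu+2z\,Q\cdot\ell-x\bar x\,\cQ .
\]
No factor of $v$ appears, so only $G_2$ and $G_4$ are affected. The contact terms are isospin symmetric and cancel in the sum over $a$ for equal pion masses. They therefore add $\cC\,[U_j(M_0)-U_j(M_+)]$ to $G_j$, with
\begin{equation}
U_2=-h\int_0^1dx\,z^2\Lambda_0\ln\frac{\Lambda_0}{\mu^2},\qquad
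U_4=\int_0^1dx\,x\bar x\,(h_0-h\,x\bar x)\ln\frac{\Lambda_0}{\mu^2}.
\label{bub}
\end{equation}
The divergence in $G_4$ cancels in the difference. In $G_2$ a divergent constant proportional to $h(M_+^2-M_0^2)$ remains. It is absorbed by $\kappa_2$ together with the dependence on the scale $\mu$, so tree diagrams cannot be omitted at this order.

\subsection{One-loop radiative corrections}

A class II photon loop needs one $\gamma N\Delta$ vertex and is already of fourth order. Its second vertex is therefore the electric charge, and the baryons can be treated as static. This means $v^2=1$, and $X$ vanishes when either argument is $v$. There is no such contribution for $n\to\Delta^0$.

For $p\to\Delta^+$, the photon $k'$ is emitted either by the proton or by the $\Delta^+$. The two baryon propagators add up to
\[
\frac{i}{-v\cdot k'+i0}+\frac{i}{v\cdot k'+i0}=2\pi\,\delta(v\cdot k'),
\]
so this photon is the static Coulomb field. The charge vertex is $-ie\,v^\mu$. The vertex absorbing the photon $k$ is $ie\sqrt{2/3}\,d_3Y^\mu(k)$, where $Y(k)\cdot a=X(k,a)-X(a,k)$. In the rest frame of $v$,
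\begin{equation}
\cT_\gamma^{\mu\nu}=-\sqrt{\frac23}\,e^2d_3\int\frac{d^3k'}{(2\pi)^3}\,
\frac{\theta_\gamma^{\mu\nu}}{\vec k'^{\,2}\,\big[(\vec k'+\vec q\,)^2-\delta^2-i0\big]},
\end{equation}
where Eq.~\eqref{thga} with $\varepsilon'=v$ and $\varepsilon=Y$ gives
\[
\theta_\gamma^{\mu\nu}=\delta\,k'^{\{\mu}Y^{\nu\}}+(k'\cdot Y)\,v^{\{\mu}k^{\nu\}}-(k\cdot k')\,v^{\{\mu}Y^{\nu\}}+\eta^{\mu\nu}(\dots).
\]
Only the antisymmetric part of $X$ occurs, so the diagram contributes to $G_5$ alone.

The terms linear in $d_3$ are conserved by themselves, and their class I part has $c_6=O(\epsilon^3)$ by Eq.~\eqref{pc}. We may therefore use $G_5=-c_6/\delta$. After the shift $k'=\ell-x(q-\delta\,v)$ we have $Y(k)=Y(\ell)-2\bar xW$. The structure $W^{\{\mu}q^{\nu\}}$ then arises only from the first term of $\theta_\gamma$, with coefficient $2\delta\,x\bar x$. Using $\int d^3\ell\,(2\pi)^{-3}(\vec\ell^{\,2}+A)^{-2}=1/(8\pi\sqrt A)$, the contribution to $G_5$ is
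\begin{equation}
G_\gamma(t)=\sqrt{\frac23}\,\frac{e^2d_3}{4\pi|\vec q\,|}\int_0^1\frac{dx\;x\bar x}{\sqrt{x(\tau-x)-i0}},\qquad
|\vec q\,|=\sqrt{\delta^2-t},\qquad \tau=\frac{-t}{\delta^2-t}.
\end{equation}
For $t\leq0$, splitting the integral at $x=\tau$ gives
\begin{equation}
G_\gamma(t)=\sqrt{\frac23}\,\frac{e^2d_3}{4\pi|\vec q\,|}
\bigg[\tau\Big(1-\frac{3\tau}4\Big)\Big(\frac\pi2+i\,{\rm artanh}\frac{\delta}{|\vec q\,|}\Big)
+\frac{i\delta}{|\vec q\,|}\Big(\frac12-\frac{3\tau}4\Big)\bigg].
\label{photon}
\end{equation}
The leading singularity at $t=0$ is $t\ln(-t)$. The matrix element is thus finite there, as assumed in Eq.~\eqref{exact}.

\subsection{Results for the gravitational transition form factors}

Collecting all contributions, we obtain through fourth order
\begin{equation}
\boxed{\;G_j(t)=\pm\,\cC\Big[\sum_Bw_B\,T_j^B(t)+U_j(M_0)-U_j(M_+)\Big]+\kappa_j+\delta_{j5}\,G_\gamma(t)\;}
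\label{main}
\end{equation}
with corrections of relative order $\epsilon^2$ in each form factor. The upper sign is for $p\to\Delta^+$. The lower sign is for $n\to\Delta^0$, where $G_\gamma$ is absent. The ingredients are given in table~\ref{tab} and Eqs.~\eqref{tri}, \eqref{bub} and \eqref{photon}, together with $U_3=U_5=0$ and the result of appendix~\ref{app:B},
\begin{equation}
U_1=\frac{4\pi i\,g_A}{15\,m_i\,\delta^3}\,(\delta^2-M^2)^{3/2}\,(3\delta^2+2M^2).
\label{U1}
\end{equation}
The constants $\kappa_1$ and $\kappa_2$ are real and of order $\epsilon^2$, and $\kappa_3=\kappa_4=\kappa_5=0$. The conventional GTFFs follow from Eq.~\eqref{FG}.

The functions $G_3$, $G_5$ and $G_1(t)-G_1(0)$ contain no new constant. Equivalently, the combinations
\begin{equation}
F_1(t)+\frac{\delta\,\Sigma}4F_2(t),\qquad F_5(t)+\frac\delta4F_2(t),\qquad F_2(t)-F_2(0)
\label{pred}
\end{equation}
are predicted through next-to-leading order by the masses and the couplings in Eq.~\eqref{Lint}. The same holds for the imaginary parts of all five GTFFs at $t\leq0$, where $U_2$ and $U_4$ are real. The form factor $F_3$ needs $h$ but no subtraction constant. The $D$-terms and other nonminimal gravitational couplings of the nucleon and the $\Delta$ can enter only through $\kappa_1$ and $\kappa_2$.

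The photon term adds $t\,G_\gamma$ to $F_1$ and $-t\,G_\gamma/\Sigma$ to $F_5$, and it leaves the other GTFFs unchanged. It therefore vanishes at $t=0$. This is consistent with the numerical finding of Ref.~\cite{Sun} that radiative corrections are small at $t=0$ but comparable to the pion loops away from it.

At third order $h$, $\kappa_{1,2}$ and $G_\gamma$ drop out, which confirms the absence of free parameters found in Ref.~\cite{ASEGM}. At that order the neutron GTFFs are minus the proton ones, and Eq.~\eqref{main} reduces to the single integrals of appendix~\ref{app:C}. To first order in the pion mass splitting, the real-graviton coupling of the proton is
\begin{gather}
G_1(0)=\cC\,\frac{M_+^2-M_0^2}{\delta^2}\Big[g_A\,\Phi(-\delta)+\frac{g_1}9\,\Phi(\delta)\Big],\label{G10}\\
\Phi(\Omega)=\Omega-\pi M+\frac{M^2}{\Omega}\Big(\frac{\pi^2}4-\arccos^2\frac{\Omega-i0}M\Big).\nonumber
\end{gather}
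By Eq.~\eqref{exact}, this one expression fixes $F_1$, $F_2$, $F_4$ and $F_5$ at $t=0$.

For orientation we insert the parameters of Ref.~\cite{ASEGM}: $g_A=1.289$, $g=1.35$, $g_1=9g_A/5$ and, in GeV, $F=0.092$, $M_0=0.135$, $M_+=0.140$, $\delta=0.294$. With the average pion mass, $\Phi(-\delta)\approx(-0.375+0.563\,i)$~GeV and $\Phi(\delta)\approx0.146$~GeV. The leading-order value is then $G_1(0)\approx(-2.9+4.8\,i)\times10^{-3}~{\rm GeV}^{-1}$.

\section{Conclusions and outlook}
\label{sec:C}

We have extended the ChPT calculation of the gravitational $N\to\Delta$ form factors from third to fourth order, included the neutron transition, and given the result in explicit form. The $t$-dependence is generated entirely by diagrams in which gravity couples to a pion or a photon. The combinations \eqref{pred} and all imaginary parts at spacelike $t$ remain predictions at the new order. The relations \eqref{exact} hold to all orders and can be used to test model or lattice results for the total EMT.

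We have not determined $h$ or the constants $\kappa_{1,2}$. The latter absorb loop terms that are nonanalytic in the quark masses, so an extrapolation of ${\rm Re}\,G_{1,2}(0)$ in the pion mass would require those terms separately. We have also made no numerical comparison with the curves of Ref.~\cite{ASEGM}. At fifth order two-loop diagrams with $\pi\pi$ rescattering appear, and the form factors $G_j$ would be a natural starting point for a dispersive treatment of them.

\appendix

\section{The pion-baryon amplitude}
\label{app:A}

Let $p=p_i+k=p_f+k'$. In this appendix $m=m_f$. The $\Delta$ propagator is $-i(\slashed p+m)\Pi_{\alpha\beta}/(s-m^2)$, with
\[
\Pi_{\alpha\beta}=\eta_{\alpha\beta}-\frac13\gamma_\alpha\gamma_\beta-\frac{2p_\alpha p_\beta}{3m^2}+\frac{p_\alpha\gamma_\beta-p_\beta\gamma_\alpha}{3m}.
\]
Let $T^a$ be the isospin transition matrices and $I^a$ the isospin-$3/2$ generators. Between $\Delta$ states $\tau^a$ equals $2I^a/3$. The direct diagrams from Eq.~\eqref{Lint} are then, with no sum over $a$,
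\begin{gather}
\cM^{aa}_{\rm dir}=\frac{g}{2F^2}\Big[g_A\,T^a\tau^a\,\mathcal A_N+\frac23\,g_1\,I^aT^a\,\mathcal A_\Delta\Big],\\
\mathcal A_N=\frac{(\bar u\cdot k')(\slashed p+m_i)\slashed k\gamma_5u}{s-m_i^2},\qquad
\mathcal A_\Delta=\frac{\bar u^\alpha\slashed k'\gamma_5(\slashed p+m)\Pi_{\alpha\beta}k^\beta u}{s-m^2}.\nonumber
\end{gather}
For $p\to\Delta^+$, the intermediate states $(p,n)$ contribute $\sqrt{2/3}\,(1,-1)$ to $\sum_aT^a\tau^a$. The states $(\Delta^+,\Delta^{++},\Delta^0)$ contribute $\sqrt{2/3}\,(\frac12,-\frac32,1)$ to $\sum_aI^aT^a$. All signs reverse for the mirror transition, and this gives table~\ref{tab}. Baryon mass splittings change the numerators at relative order $\epsilon^2$, so they need to be kept only in the denominators.

From $\slashed k\gamma_5u=(\slashed p+m_i)\gamma_5u$ we find
\begin{equation}
\mathcal A_N=\frac{2m_i\,X(k',k)}{s-m_i^2}+\frac{X(k',q)}{\Sigma}.
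\label{AN}
\end{equation}
The last term and its crossed partner add up to $-\cQ/\Sigma$.

Similarly, $\bar u^\alpha\slashed k'\gamma_5=-\bar u^\alpha\gamma_5(\slashed p+m)$ gives
\begin{equation}
\mathcal A_\Delta=\frac{2m\,R_1}{s-m^2}-R_2,\qquad
R_1=\bar u^\alpha\slashed k'\gamma_5\Pi_{\alpha\beta}k^\beta u,\qquad
R_2=\bar u^\alpha\gamma_5\Pi_{\alpha\beta}k^\beta u .
\end{equation}
We use the identities
\[
\bar u\cdot p=\bar u\cdot k',\qquad
\bar u^\alpha\slashed k'\gamma_5\gamma_\alpha=-2(\bar u\cdot k')\gamma_5,\qquad
\bar u^\alpha\slashed k'\slashed k\gamma_5u=\bar u^\alpha\left(s-m^2-\delta\,\slashed k'\right)\gamma_5u,
\]
and $2p\cdot k=s-m^2+\delta\,\Sigma+k^2$. They yield
\begin{align}
R_1&=X(k,k')-\frac23X(k',k)+\frac{\delta\,\Sigma+k^2}{3m\Sigma}X(k',q)
+\Big[\frac{\delta}{3m}-\frac{s-m^2+\delta\,\Sigma+k^2}{3m^2}\Big]X(k',k'),\nonumber\\
R_2&=\frac{X(k,q)}{\Sigma}-\frac{X(k',k)}{3m}-\frac{2\,p\cdot k}{3m^2\Sigma}X(k',q).
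\end{align}
Dropping terms of relative order $\epsilon^2$ and inserting $q=k-k'$, we obtain
\begin{equation}
\mathcal A_\Delta=\frac{2m\,\cN_\Delta}{s-m^2}-\frac{2X(k',k')}{3m}+\frac{X(k',k)}{3m}-\frac{X(k,q)}{\Sigma},
\end{equation}
with $\cN_\Delta$ as in Eq.~\eqref{nums}. To the same accuracy, the polynomial terms and their crossed partners add up to $-(7\cQ+4k_\mu Q^{\mu\nu}k'_\nu)/(3\Sigma)$. The two terms proportional to $\cQ$, weighted by $g_A$ and $g_1/3$, give $h_0$.

Every other second-order contact term has one derivative on each pion and is a combination of $X(k,k')$ and $X(k',k)$. Crossing symmetry of $\cM^{aa}$ leaves only $k_\mu Q^{\mu\nu}k'_\nu$. The part of the amplitude symmetric in the pion indices has isospin zero or two, and only isospin two connects $N$ to $\Delta$. All these terms therefore combine into the single constant $h$, and they change sign under the mirror transformation. This establishes Eq.~\eqref{amp}.

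\section{Imaginary parts of the subtraction constants}
\label{app:B}

At order $\epsilon^2$, the loop contributions of class I to $c_a$ have two leading pion vertices and an EMT insertion on a baryon line. An imaginary part requires a $\pi N$ cut in $p_f^2$. If the EMT is inserted on the incoming leg, the loop depends only on $p_f$ and vanishes against $\bar u_\alpha$. This leaves the insertion on the nucleon inside the loop.

In this appendix $m=m_i$. At leading order the inserted vertex is the on-shell nucleon EMT at $t=0$. Its $D$-term feeds only $c_4$ and $c_9$. The rest is fixed by the mass and spin of the nucleon and equals $\frac m2\gamma^{\{\mu}v^{\nu\}}$. We reduce the $\pi NN$ vertex as in Eq.~\eqref{AN}. The term that cancels a propagator again vanishes against $\bar u_\alpha$, and what remains is
\begin{equation}
\cT^{\mu\nu}=-i\,\frac{g\,w_B}{\sqrt6F^2}\int\frac{d^4k}{(2\pi)^4}\,
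\frac{2m^3\,(\bar u\cdot k)\,v^{\{\mu}\gamma^{\nu\}}\slashed k\gamma_5u}
{(k^2-M^2)\,[(p_i+k)^2-m^2]\,[(p_f+k)^2-m^2]}.
\end{equation}
Every term contains $v$, so $c_2=0$. We shift $k=\ell-(\lambda_1p_i+\lambda_2p_f)/m$ and write $\lambda=\lambda_1+\lambda_2$. To leading order,
\[
(\bar u\cdot k)\gamma^\nu\slashed k\gamma_5u\ \to\ (\bar u\cdot\ell)\gamma^\nu\slashed\ell\gamma_5u
+\frac{\lambda_1}{m}(\bar u\cdot q)\Big(\lambda\gamma^\nu-\frac{2\lambda_2}{m}p_f^\nu\Big)\gamma_5u .
\]
With $\Lambda_V=\lambda^2-2\delta\lambda_2+M^2-i0$, Eq.~\eqref{ints} gives, in units of $\cC w_B$,
\begin{equation}
c_1=\frac4m\int_0^\infty\! d\lambda_1d\lambda_2\,\frac{\lambda_1\lambda_2}{\Lambda_V},\qquad
c_5=\int_0^\infty\! d\lambda_1d\lambda_2\Big(\frac{2\lambda_1\lambda}{\Lambda_V}-\ln\Lambda_V\Big).
\end{equation}
The imaginary parts are finite. Let $p_\pi=\sqrt{\delta^2-M^2}$. The curve $\Lambda_V=0$ is parametrized by $\lambda=\delta+r$ and $\lambda_1=(p_\pi^2-r^2)/(2\delta)$, with $|r|\leq p_\pi$. Thus
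\begin{equation}
{\rm Im}\,c_1=\frac{2\pi}{m\delta}\int_{-p_\pi}^{p_\pi}dr\,\lambda_1(\lambda-\lambda_1)
=\frac{2\pi}{m\delta}\Big(\frac{2p_\pi^3}3-\frac{4p_\pi^5}{15\delta^2}\Big).
\end{equation}
Multiplication by $ig_A$ gives Eq.~\eqref{U1}.

The same integration gives ${\rm Im}\,c_5=4\pi p_\pi^3/(3\delta)$. At $t=0$ and leading order, the nucleon triangle has $c_5=2\int d\lambda_1d\lambda_2\ln\Lambda_V$, whose imaginary part is $-4\pi p_\pi^3/(3\delta)$. The two cancel, as Eq.~\eqref{ward} demands. This checks the relative sign and normalization of the two classes of diagrams.

\section{The third-order limit}
\label{app:C}

At leading order $\lambda=O(\epsilon)$, $b\to x$ and $\langle f\rangle\to2\int_0^1dx\int_0^\infty d\lambda\,f$. Furthermore,
\[
\Lambda\to\lambda^2+2\lambda\Omega+\Lambda_0,\qquad \rho\to-n_0x\bar x,\qquad \rho_+\to2n_0z,\qquad \rho_-\to n_1-n_2,
\]
with $\Omega=-x\delta$ for nucleon loops and $\Omega=\bar x\delta$ for $\Delta$ loops. The first identity in Eq.~\eqref{check} implies $T^B_5=\langle z\rho_-\ln\Lambda\rangle/\delta$. Up to terms independent of $M$, the $\lambda$ integrals of $1/\Lambda$ and $\ln\Lambda$ are
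\[
J=\frac{\arccos(\Omega/\sqrt{\Lambda_0})}{\sqrt{\Lambda_0-\Omega^2}},\qquad
L=2(\Lambda_0-\Omega^2)J-\Omega\ln\Lambda_0,
\]
continued with $\Omega\to\Omega-i0$. The third-order form factors are therefore
\begin{equation}
G_j=\pm\,\cC\sum_{B=N,\Delta}\int_0^1dx\,\big[f_j(M_0)-f_j(M_+)\big],
\end{equation}
where
\begin{gather}
f_1=4\alpha_B\,x\bar x\left[\Omega\ln\Lambda_0+(2\Omega^2-\Lambda_0)J\right],\qquad f_2=-4\alpha_B\,z^2L,\nonumber\\
f_3=2\alpha_B\,z\,x\bar x\left(\ln\Lambda_0+2\Omega J\right),\qquad
f_4=-4\alpha_B\,(x\bar x)^2J,\qquad f_5=\frac{2\beta_B}{\delta}\,zL,
\end{gather}
with $\alpha_N=\beta_N=g_A$, $\alpha_\Delta=g_1/9$ and $\beta_\Delta=-5g_1/9$.

To obtain Eq.~\eqref{G10}, we set $t=0$ and expand in the pion mass splitting. This uses $-\partial_{M^2}\int d\lambda\,\lambda^2/\Lambda=-L''/4$, where primes denote derivatives with respect to $\Omega$. Two integrations by parts give
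\[
\int_0^1dx\,x\bar x\,L''(x\Omega)=\frac1{\Omega^2}\Big[L(\Omega)+L(0)-2\int_0^1dx\,L(x\Omega)\Big]=-\frac{\Phi(\Omega)}{\Omega^2}.
\]
The last integral is elementary after the substitution $x\Omega=M\cos\vartheta$. Setting $\Omega=-\delta$ for the nucleon and $\Omega=\delta$ for the $\Delta$ yields Eq.~\eqref{G10}.

\end{document}
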